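\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\E}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbf{P}\left(#1\right)}

\begin{document}

\title{\bf A short proof of the limit laws for martingale tail sums\\ of the path length in random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sulzbach [\emph{Random Structures Algorithms}, 50 (2017), 493--508] proved a central limit theorem and a law of the iterated logarithm for the difference between the path length martingale and its limit in random trees with linear attachment weights. His proof rests on the uniform convergence of the profile polynomial in a complex domain and on Heyde's limit theorems for martingale tail sums. We give a short proof which uses neither. All the information needed about the trees is obtained by testing a one-step recursion against a linear, an exponential and a quadratic function. Skorokhod's embedding and a summation by parts then replace the tail sum by a series of independent normal variables. We also obtain convergence of all moments for non-integer attachment parameters, a case left open in Sulzbach's paper.
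\end{abstract}

\section{Introduction and main results}

Let a rooted tree grow by one node at a time, and write $D_n$ for the depth of the $n$-th node, that is, its distance from the root. The path length after $n$ steps is $P_n=D_1+\dots+D_n$. In the binary search tree (BST), it counts the comparisons made by quicksort. In this tree, as in the recursive tree (RT) and the plane-oriented recursive tree (PORT), centering and scaling turn $P_n$ into a convergent martingale. This note is about the fluctuations of that martingale around its limit.

\medskip \textsc{Results in the literature.}
The martingale was found by R\'egnier \cite{regnier} for BSTs and by Mahmoud \cite{mah91,mah92} for RTs and PORTs. For BSTs, Neininger \cite{neininger} showed by the contraction method that the difference between the martingale and its limit is asymptotically normal. Fuchs \cite{fuchs} reproved this by computing moments. Gr\"ubel and Kabluchko \cite{grka} derived it, along with the analogue for RTs, from a functional limit theorem for branching random walks, and they conjectured a law of the iterated logarithm. Sulzbach \cite{sulzbach} proved both limit laws for the whole family described next. We know of no other proof of his theorem.

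\medskip \textsc{Probabilistic model.}
Throughout, either $\beta\in[0,\infty)$ and $m=1$, or $\beta=-1$ and $m\geq2$ is an integer. Start from the one-node tree $T_1$. To pass from $T_n$ to $T_{n+1}$, give each node $v$ the weight $\beta d_v+m$, where $d_v$ is its current number of children, pick a node with probability proportional to its weight, and attach a new leaf to it. Let $\cF_n=\sigma(T_1,\dots,T_n)$, with $\cF_0$ trivial. The parameters enter our arguments only through
\[
\theta:=\frac{m}{\beta+m}>0 .
\]
\begin{center}
\begin{tabular}{l|c|c|c}
Tree & $\beta$ & $m$ & $\theta$\\
\hline
BST & $-1$ & $2$ & $2$\\
RT & $0$ & $1$ & $1$\\
PORT & $1$ & $1$ & $1/2$
\end{tabular}
\end{center}

\medskip \textsc{Mean and variance.}
For $n\geq 0$, put
\[
a_n:=n-1+\theta=n-\frac{\beta}{\beta+m},\qquad h_n:=\sum_{k=1}^n\frac{\theta}{a_k}.
\]
Then $h_1=1$ and $h_n=\theta\log n+O(1)$. It will be seen in Section \ref{sec:pre} that $\E{P_n}=a_nh_n-\theta n$ and $\mathrm{Var}(P_n)=O(n^2)$.

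\medskip \textsc{Object of study.}
We set $S_0:=0$ and
\[
S_n:=\frac{P_n-\E{P_n}}{a_n},\qquad n\geq1 .
\]
With $S$ the limit of this sequence, $S_n-S$ is the martingale tail sum of the title. Below, $\mathcal N$ is a standard normal variable and $\|\cdot\|_p$ is the $L_p$-norm. In almost sure statements, the constants implied by $O(\cdot)$ may be random.

\medskip \textsc{Main results.}
Our aim is a simple proof of the following result, which is Theorem 1 of \cite{sulzbach}.

\begin{thm}\label{thm:main}
The sequence $(S_n)$ is an $(\cF_n)$-martingale which is bounded in $L_2$. Its almost sure limit $S$ satisfies
\begin{equation}\label{clt}
\sqrt{\frac{n}{\theta\log n}}\,(S_n-S)\to\mathcal N
\end{equation}
in distribution, and, with probability one,
\[
\limsup_{n\to\infty}\frac{\sqrt n\,(S_n-S)}{\sqrt{2\theta\log n\log\log n}}=1,\qquad
\liminf_{n\to\infty}\frac{\sqrt n\,(S_n-S)}{\sqrt{2\theta\log n\log\log n}}=-1 .
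\]
\end{thm}

The next statement is proved in \cite[Theorem 2]{sulzbach} for integer $\beta$ and is expected there to hold in general. We need no restriction on $\beta$.

\begin{thm}\label{thm:moments}
All moments converge in \eqref{clt}. In particular, for every $p>0$,
\[
\Big(\frac{n}{\theta\log n}\Big)^{p/2}\,\E{|S_n-S|^p}\to\E{|\mathcal N|^p}.
\]
\end{thm}

Both limit laws in Theorem \ref{thm:main} will be read off from one almost sure Gaussian approximation, Proposition \ref{prop:gauss}.

\medskip \textsc{An embedding theorem.}
Let $B$ be a standard Brownian motion. We use Skorokhod's embedding of a single random variable in its textbook form \cite[Theorem 37.6]{billingsley}, and only for finitely supported laws.

\begin{prop}\label{prop:skor}
If $Y$ takes finitely many values and $\E{Y}=0$, then there is a stopping time $\eta$ of $B$ such that $B(\eta)$ is distributed as $Y$, $\E{\eta}=\E{Y^2}$ and $\E{\eta^2}\leq4\,\E{Y^4}$.
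\end{prop}

Beyond this and basic facts about $L_2$-bounded martingales and Brownian motion, Theorem \ref{thm:main} requires only Khinchin's law: almost surely, the set of limit points of $B(t)/\sqrt{2t\log\log t}$ as $t\to\infty$ is $[-1,1]$. For Theorem \ref{thm:moments} we add Burkholder's inequality \cite[Theorem 2.10]{hallheyde}. Combined with Minkowski's inequality, it states that martingale differences $X_1,\dots,X_N$ satisfy
\begin{equation}\label{burk}
\Big\|\sum_{k=1}^N X_k\Big\|_p^2\leq C_p\sum_{k=1}^N\|X_k\|_p^2,\qquad p\geq2,
\end{equation}
where $C_p$ depends on $p$ alone.

\medskip \textsc{Tools in the proof -- one recursion and three test functions.}
The main difficulty in Theorem \ref{thm:main} is to control, almost surely, the conditional variance $V_n$ of $D_{n+1}$ given $\cF_n$. In \cite{sulzbach}, this variance is expressed through the second derivative at $z=1$ of the normalized profile polynomial. That polynomial converges uniformly in a complex neighborhood of $1$ by theorems of Katona \cite{katona} and Schopp \cite{schopp}, the latter building on Biggins' work on branching random walks \cite{biggins}. The remaining hypotheses of Heyde's theorems \cite{heyde} are then checked with a P\'olya urn argument, tail bounds for $D_n$ and $P_n$, and a double induction for the moments of $S_n$.

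Our observation is that $V_n$ obeys a pathwise recursion of its own, much like the updating formula for a sample variance \cite{welford}. It exhibits $V_n-h_n$ as an $L_2$-bounded martingale minus a convergent series, see \eqref{var}. No limit theory for the profile is therefore needed. Moreover, we center $D_n$ at its conditional mean, so that moments and tails of the path length never have to be estimated on the way. All values of $\beta$ and $m$ are treated at once.

Several ingredients are known. The recursion \eqref{rec} and the increments in \eqref{sum} appear in equivalent forms in \cite{sulzbach}, and the former underlies Jabbour-Hattab's martingale \cite{jabbour}. The product in \eqref{mgf} expresses the Bernoulli representation of the depth \cite{dobsmy,sulzbach}. For trees with deterministic weights, Ga{\l}\k{a}zka and Wdowicka \cite{galwdo} obtain such a product by a similar computation. They also use conditionally centered depths and give a recursion for their unconditional variances, whereas we need the pathwise version. Proving a law of the iterated logarithm by embedding is Strassen's method \cite{strassen}. It was applied to urn models by Bai, Hu and Zhang \cite{bhz}, and the closest antecedent of Section \ref{sec:gauss} is Zhang's approximation of urn proportions by tails of Wiener integrals \cite{zhang}. None of the results in this paragraph is assumed below.

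\section{Proof of Theorems \ref{thm:main} and \ref{thm:moments}}

\subsection{Preliminaries}\label{sec:pre}

For $n\geq0$, let $\nu_n$ be the conditional law of $D_{n+1}$ given $\cF_n$, also known as the normalized external profile. Write $\nu_n(f)=\int f\,d\nu_n$, and let $\mu_n$ and $V_n$ be the mean and the variance of $\nu_n$. Thus $\nu_0=\delta_0$ and $\mu_0=V_0=0$. The variables
\[
Y_n:=D_n-\mu_{n-1},\qquad n\geq1,
\]
satisfy $\E{Y_n\mid\cF_{n-1}}=0$ and $\E{Y_n^2\mid\cF_{n-1}}=V_{n-1}$.

After division by $\beta+m$, a node $v$ has weight $(1-\theta)d_v+\theta$, and the weights in $T_n$ add up to $a_n$. The arrival of the $n$-th node changes the weight of its parent, whose children have depth $D_n$, by $1-\theta$. The new node has weight $\theta$, and its children have depth $D_n+1$. Hence, for every function $f$ and $n\geq1$,
\begin{equation}\label{rec}
a_n\nu_n(f)=a_{n-1}\nu_{n-1}(f)+(1-\theta)f(D_n)+\theta f(D_n+1).
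\end{equation}
(For $n=1$, both sides equal $\theta f(1)$.) This identity holds pathwise, so $f$ may be random. It is all that we use about the trees.

Take $f(x)=x$. Then $a_n\mu_n=a_{n-1}\mu_{n-1}+D_n+\theta$. Summing over $n$ on the one hand, and using $a_{n-1}=a_n-1$ on the other, we get
\begin{equation}\label{mean}
a_n\mu_n=P_n+\theta n,\qquad \mu_n-\mu_{n-1}=\frac{Y_n+\theta}{a_n}.
\end{equation}
Therefore $\E{\mu_n}=h_n$, and
\begin{equation}\label{sum}
S_n=\mu_n-h_n=\sum_{k=1}^n\frac{Y_k}{a_k}
\end{equation}
is a martingale.

\begin{lem}\label{lem:mom}
For every $p\geq1$, we have $\|Y_n\|_p=O(\sqrt{\log n})$.
\end{lem}

\begin{proof}
Take $f(x)=e^{tx}$ in \eqref{rec} and pass to expectations. This gives $a_n\E{e^{tD_{n+1}}}=(a_n+\theta(e^t-1))\,\E{e^{tD_n}}$. Since $D_1=0$, for $|t|\leq1$,
\begin{equation}\label{mgf}
\E{e^{tD_{n+1}}}=\prod_{k=1}^n\Big(1+\frac{\theta}{a_k}(e^t-1)\Big)\leq e^{h_n(e^t-1)}\leq e^{h_n(t+t^2)}.
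\end{equation}
Let $n\geq1$ and $Z=D_{n+1}-h_n$. The choices $t=\pm h_n^{-1/2}$ yield $\E{\exp(|Z|/\sqrt{h_n})}\leq2e$, so $\|Z\|_p=O(\sqrt{h_n})$. Finally, $Y_{n+1}=Z-\E{Z\mid\cF_n}$, whence $\|Y_{n+1}\|_p\leq2\|Z\|_p$.
\end{proof}

By the lemma, $\sum_k\E{Y_k^2}/a_k^2<\infty$. So the martingale \eqref{sum} is bounded in $L_2$ and converges almost surely, which is the first assertion of Theorem \ref{thm:main}.

\subsection{The variance of the profile}\label{sec:var}

\begin{lem}\label{lem:var}
The sequence $V_n-h_n$ converges almost surely to a finite limit.
\end{lem}

\begin{proof}
Take $f(x)=(x-\mu_{n-1})^2$ in \eqref{rec}. Since $\nu_n(f)=V_n+(\mu_n-\mu_{n-1})^2$, we obtain from \eqref{mean} that
\[
a_nV_n+\frac{(Y_n+\theta)^2}{a_n}=(a_n-1)V_{n-1}+Y_n^2+2\theta Y_n+\theta .
\]
Divide by $a_n$ and sum:
\begin{equation}\label{var}
V_n-h_n=\sum_{k=1}^n\frac{Y_k^2-V_{k-1}+2\theta Y_k}{a_k}-\sum_{k=1}^n\frac{(Y_k+\theta)^2}{a_k^2}.
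\end{equation}
The first sum is a martingale. By Lemma \ref{lem:mom}, its increments have second moments $O(k^{-2}\log^2k)$, so it is bounded in $L_2$. The second sum has non-negative terms with expectations $O(k^{-2}\log k)$. Hence both converge almost surely.
\end{proof}

\subsection{The Gaussian approximation}\label{sec:gauss}

We need a standard bound on Brownian increments, a weak form of \cite[Theorem 1.2.1]{csre}, and include its proof.

\begin{lem}\label{lem:osc}
Almost surely, for all $K>0$, as $t\to\infty$,
\[
\sup_{u:\,|u-t|\leq Kt/\log t}|B(u)-B(t)|=O\bigg(\sqrt{\frac{t\log\log t}{\log t}}\bigg).
\]
\end{lem}

\begin{proof}
For $j\geq2$, cut $[2^j,2^{j+1}]$ into $j$ cells of length $\ell_j=2^j/j$. By the reflection principle, $\mathbf P(\sup_{u\leq\ell}|B(u)|>x\sqrt\ell\,)\leq2e^{-x^2/2}$. So the probability that, on one of these $j$ cells, $B$ moves by more than $3\sqrt{\ell_j\log j}$ from its value at the left endpoint is at most $2j^{-7/2}$. By the Borel--Cantelli lemma, almost surely, this happens for only finitely many $j$. For large $t\in[2^j,2^{j+1}]$, the range of $u$ lies in $[2^{j-1},2^{j+2}]$ and meets a number of cells which is bounded in terms of $K$. The supremum is thus $O(\sqrt{\ell_j\log j})$.
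\end{proof}

\begin{prop}\label{prop:gauss}
Let $t_n:=h_1+\dots+h_n$, with $t_0=0$. The sequence $(D_n)$ can be constructed on the probability space of $B$ in such a way that, almost surely,
\[
S-S_n=G_n+O\bigg(\sqrt{\frac{\log\log n}{n}}\bigg),\qquad\text{where}\quad G_n:=\sum_{k>n}\frac{B(t_k)-B(t_{k-1})}{a_k}.
\]
\end{prop}

The terms of $G_n$ are independent centered normal variables with summable variances. So the series converges almost surely and in $L_2$, and $G_n$ is centered normal with variance
\begin{equation}\label{sn}
s_n^2:=\sum_{k>n}\frac{h_k}{a_k^2}\sim\frac{\theta\log n}{n}.
\end{equation}

\begin{proof}
We embed the unweighted sums $Y_1+\dots+Y_n$. By \eqref{rec}, $\nu_{n-1}$ is a function of $(D_1,\dots,D_{n-1})$, a vector with finitely many possible values. The law of the sequence $(D_n)$ is therefore determined by the rule that $D_n$ has law $\nu_{n-1}$ given this vector.

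Put $\tau_0=0$. Suppose that we have constructed a stopping time $\tau_{n-1}$ and variables $D_1,\dots,D_{n-1}$ with the correct joint law, measurable with respect to the $\sigma$-field $\cG_{n-1}$ of the Brownian past at $\tau_{n-1}$. The process $B(\tau_{n-1}+\cdot)-B(\tau_{n-1})$ is a Brownian motion independent of $\cG_{n-1}$. Let $\eta_n$ be the time at which Proposition \ref{prop:skor} embeds in it the law $\nu_{n-1}$ shifted by $-\mu_{n-1}$, and set
\[
\tau_n:=\tau_{n-1}+\eta_n,\qquad D_n:=\mu_{n-1}+B(\tau_n)-B(\tau_{n-1}).
\]
The resulting sequence $(D_n)$ has the correct law, and
\[
Y_n=B(\tau_n)-B(\tau_{n-1}),\qquad\E{\eta_n\mid\cG_{n-1}}=V_{n-1},\qquad\E{\eta_n^2}\leq4\,\E{Y_n^4}=O(\log^2n).
\]

Thus the martingale $\sum_{k\leq n}(\eta_k-V_{k-1})/k$ is bounded in $L_2$ and converges almost surely. By Kronecker's lemma and Lemma \ref{lem:var}, almost surely,
\[
\tau_n=\sum_{k=1}^nV_{k-1}+o(n)=t_n+O(n).
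\]
Since $t_n\sim\theta n\log n$, we have $t_n/\log t_n\sim\theta n$. Lemma \ref{lem:osc} now shows that, almost surely,
\[
R_n:=B(\tau_n)-B(t_n)=O\big(\sqrt{n\log\log n}\big).
\]
In particular, $R_n/a_n\to0$. By \eqref{sum} and summation by parts,
\[
S-S_n-G_n=\sum_{k>n}\frac{R_k-R_{k-1}}{a_k}=-\frac{R_n}{a_{n+1}}+\sum_{k>n}\frac{R_k}{a_ka_{k+1}}=O\bigg(\sqrt{\frac{\log\log n}{n}}\bigg).\qedhere
\]
\end{proof}

\subsection{Verification of the limit laws}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two limit laws depend only on the distribution of $(D_n)$, so we may work with the construction of Proposition \ref{prop:gauss}. By \eqref{sn}, almost surely,
\begin{equation}\label{close}
S_n-S=-G_n+o(s_n).
\end{equation}
As $-G_n/s_n$ is standard normal, \eqref{clt} follows.

For the law of the iterated logarithm, we invert time. Put $u_n=s_n^{-2}$. For $k\leq n$ we have $\E{G_kG_n}=s_n^2$, that is, $\E{(u_kG_k)(u_nG_n)}=u_k$. Hence the centered Gaussian sequences $(-u_nG_n)$ and $(B(u_n))$ have the same law. So do, from some index on,
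\[
\bigg(\frac{-G_n}{s_n\sqrt{2\log\log u_n}}\bigg)_n\qquad\text{and}\qquad\bigg(\frac{B(u_n)}{\sqrt{2u_n\log\log u_n}}\bigg)_n .
\]
By \eqref{sn}, $u_n\uparrow\infty$ and $u_n-u_{n-1}=u_nu_{n-1}h_n/a_n^2\to0$. Lemma \ref{lem:osc} therefore gives $B(t)-B(u_n)=o(\sqrt{u_n})$ uniformly for $t\in[u_{n-1},u_n]$, almost surely. Thus the second sequence has the same limit points as $B(t)/\sqrt{2t\log\log t}$ for $t\to\infty$, and by Khinchin's law these form the interval $[-1,1]$. Since $\log\log u_n\sim\log\log n$, we conclude from \eqref{sn} and \eqref{close} that, almost surely, the set of limit points of
\[
\frac{\sqrt n\,(S_n-S)}{\sqrt{2\theta\log n\log\log n}}
\]
in $[-\infty,\infty]$ is $[-1,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
Let $p\geq2$. Apply \eqref{burk} to $S_N-S_n$ and let $N\to\infty$. By Fatou's lemma and Lemma \ref{lem:mom},
\[
\|S-S_n\|_p^2\leq C_p\sum_{k>n}\frac{\|Y_k\|_p^2}{a_k^2}=O\Big(\frac{\log n}{n}\Big).
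\]
So the left-hand side of \eqref{clt} is bounded in every $L_p$. Each of its powers is therefore uniformly integrable, and its moments converge.
\end{proof}

We close with two remarks, neither of which is needed above. First, it is noted in \cite{sulzbach} that \eqref{clt} is mixing, and this too follows from \eqref{close}. Indeed, $G_n$ is independent of $\sigma(B(t):t\leq t_n)$, and these $\sigma$-fields increase to $\sigma(B)$. Hence $\E{g((S_n-S)/s_n)\,Z}\to\E{g(\mathcal N)}\E{Z}$ for bounded continuous $g$ and every bounded measurable function $Z$ of $(D_k)$. A general bounded $Z$ on the original space is handled by conditioning on $(D_k)$.

Second, a reader who is content to quote Heyde's theorems, as stated in \cite[Proposition 3]{sulzbach}, has a proof of Theorem \ref{thm:main} already at the end of Section \ref{sec:var}. Put $X_n=Y_n/a_n$ and $\sigma_n^2=\sum_{k\geq n}\E{X_k^2}$. Taking expectations in \eqref{var} gives $\sigma_n^2\sim\theta(\log n)/n$. Lemma \ref{lem:var} then yields conditions \textbf{C2} and \textbf{L4} of that proposition. Lemma \ref{lem:mom} yields $\sum_n\sigma_n^{-4}\E{X_n^4}<\infty$, which implies \textbf{C1} and \textbf{L1}--\textbf{L3}.

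\end{document}
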